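# A Short Proof that Edge-Disjoint Paths in Eulerian Digraphs is Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallaro, Kawarabayashi and Kreutzer proved that the edge-disjoint paths problem on Eulerian digraphs is fixed-parameter tractable in the number of terminal pairs. Their proof is long, and it relies on the directed grid theorem, on an unpublished structure theorem of Johnson, and on an irrelevant vertex theorem for planar digraphs. We give a short, self-contained proof. It uses network flows, Ramsey-type arguments and Dickson's lemma, and it needs no grid theorem, structure theorem or surface embedding. Instances with a unique solution are handled by comparing nested families of parallel trails. An irrelevant circuit is then located by counting the linkage patterns of nested regions.

## 1 Introduction

Given a graph and $p$ pairs of terminals, the disjoint paths problem asks whether the pairs can be joined by disjoint paths. For undirected graphs, Robertson and Seymour [22] showed that both the vertex and the edge version are fixed-parameter tractable in $p$. For digraphs, both versions are NP-complete when $p=2$ [8].

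*Eulerian digraphs.* A digraph is *Eulerian* if in-degree and out-degree agree at every vertex. The problem is usually stated for such digraphs as follows.

**Definition 1.1 (Edge-disjoint paths).** The input is a *supply* digraph $G$ and a *demand* digraph $D$ with $V(D)\subseteq V(G)$ and edges $(t_1,s_1),\dots,(t_p,s_p)$, such that $G+D$ is Eulerian. The question is whether $G$ has pairwise edge-disjoint paths from $s_i$ to $t_i$ for $i=1,\dots,p$.

This is NP-complete when $p$ is unbounded [19]. It is polynomial when $D$ consists of two stars [9] or $p\le3$ [13]. The case of general fixed $p$ stayed open until Cavallaro, Kawarabayashi and Kreutzer [1] proved the following.

**Theorem 1.2.** *There are a computable function $f$ and an algorithm that solves the edge-disjoint paths problem for Eulerian $G+D$ in time $f(p)\cdot n^{O(1)}$, where $p=|E(D)|$ and $n=|V(G)|$.*

If parallel edges are allowed, $n$ also counts the edges.

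As far as we know, [1] contains the only earlier proof. It starts from the directed grid theorem [15] and makes part of the digraph planar by a two-paths theorem [10]. To show that this part contains an irrelevant cycle, it combines Johnson's structure theorem [14], a planar irrelevant vertex theorem [3], and an Eulerian version of the argument of Graph Minors XXI [23]. We prove Theorem 1.2 without any of these results. The price is the function $f$: it is computable, but we give no explicit bound.

*Relation to earlier work.* We keep the plan of [1], which comes from [22, 24]: delete irrelevant parts until dynamic programming applies. From [1] we also take routers, the outline of the proof of Theorem 4.3, and the reduction to an instance with a unique solution. Several other steps adapt known ideas.

- Lemma 3.4 is the usual way of approximating width parameters [22].
- The use of a minimal linkage in Lemma 5.6 follows [5].
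- Jumps are treated as in proofs of the flat wall theorem [16, 22].
- Our strips resemble the traversing linkages of [17], and Lemma 6.2 is a pigeonhole argument of a kind found in [1, 23].
- Bundling parallel strands is familiar from rerouting on surfaces [11, 20], and nested first-return maps from interval exchanges [21].
- For rerouting inside nested annuli of a plane graph, see [12].

Theorem 6.1 is the Eulerian counterpart of the unique linkage theorem [2, 17, 23]. We believe that its proof and the counting argument of Section 7 are new.

## 2 Structure of the proof

A circuit of $G$ is *irrelevant* if deleting its edges does not change the answer. We find one in either of two structures.

- A *router* is a family of edge-disjoint circuits that pairwise share a vertex.
- A *layering* partitions the edges into circuits $R_0,\dots,R_K$ such that only consecutive ones share vertices. Each region $Z_j=R_0\cup\dots\cup R_j$ has designated boundary vertices, called ports. We write $F_k(j)$ for the set of permutations of its first $k$ ports that edge-disjoint trails in $Z_j$ can realise. These sets grow with $j$.

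We first give the algorithm, with references to the results proved later.

*Proof of Theorem 1.2.* Normalise the instance by Lemma 3.1. Let $h$ be the number given by Theorem 6.1, and put
$$r=p^2+5p+1,\qquad K=(4h+3)(h+1)!+1 .$$
Let $w\ge p+h$ be large enough for Theorem 5.2. Whenever $G+D$ is disconnected, we discard its components without demands and treat the others separately.

1. Apply Lemma 3.4 to the set of non-terminal vertices. If this returns the folio, read off the answer. Otherwise we have a well-linked set of size $w$ in $H:=G+D$.
2. Apply Theorem 5.2 to $H$. It returns an $r$-router, or a layering of depth $K$ with $h$ spokes in which $Z_{K-1}$ is a proper subgraph of $H$.
3. Given a router, delete the irrelevant circuit found by Theorem 4.3 and return to Step 1.
4. Given a layering, try to compute $F_k(j)$ for all $k\le h$ and $j<K$. To do so, attach a pendant source and sink to each of the first $k$ ports of $Z_j$ and apply Lemma 3.4.
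   - If this returns a well-linked set in some $Z_j$, put $H:=Z_j$ and return to Step 2. The complement $R_{j+1}\cup\dots\cup R_K$ of $H$ is connected, as Theorem 5.2 requires.
   - Otherwise all the sets are known. The sum $\sum_{k\le h}|F_k(j)|$ is non-decreasing in $j$ and less than $(h+1)!$. So there is $a$ with $F_k(a)=F_k(a+4h+3)$ for all $k\le h$. Delete the circuit that Theorem 7.1 shows to be irrelevant, and return to Step 1.

Every return to Step 2 shrinks $H$, and every return to Step 1 shrinks $G$. So there are polynomially many steps, each taking time $g(p)\cdot n^{O(1)}$ for a computable $g$. ∎

**Steps 1 to 3.** These are covered by Sections 3 to 5. The main tool is a *strip*, a family of trails that run side by side and touch repeatedly.

**Step 4.** Section 6 shows that an instance with a unique solution has no large well-linked set. Section 7 deduces that some solution enters the inner layers only through a small cut. The part behind this cut realises at least $|F_k(a)|$ patterns without the deleted circuit, and at most $|F_k(a+4h+3)|$ patterns with it. So the circuit is not needed. This count replaces the planarity arguments of [1].

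## 3 Preliminaries

### 3.1 Notation

A *trail* is a directed walk without repeated edges. It contains a path with the same ends, so we may link terminals by trails. A *circuit* is a closed trail with at least one edge. By Euler's theorem, circuits are the same as connected Eulerian subgraphs with an edge, and we use both views. Two subgraphs *meet* if they share a vertex.

For a vertex set $X$, let $\delta^-(X)$ and $\delta^+(X)$ be the sets of edges entering and leaving $X$, and let $\delta(X)$ be their union. A vertex is *balanced* if its in-degree equals its out-degree. If all vertices of $X$ are balanced, then $|\delta^-(X)|=|\delta^+(X)|$.

If edge-disjoint trails are deleted from an Eulerian digraph, then by flow decomposition the remaining edges contain edge-disjoint trails from their last vertices back to their first vertices, in some order.

All numbers whose existence we assert are computable from their parameters. *Fpt-time* means polynomial time multiplied by a computable function of the parameters.

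### 3.2 General results

Besides the theorems of Euler, Menger and Ramsey, we use four classical facts.

- **Erdős–Szekeres [7].** Every sequence of $s^2$ numbers has a monotone subsequence of length $s$.
- **Sunflower lemma [6].** Every sufficiently long sequence of sets of size at most $s$ has $M$ terms such that an element lying in two of them lies in all of them. The required length depends only on $s$ and $M$.
- **Dickson's lemma [4].** Every infinite sequence in $\mathbb N^b$ has terms $v_i\le v_j$, coordinatewise, with $i<j$.
- **Temperley–Lieb diagrams [25, Section 2].** Put $m$ points on the bottom and $m$ on the top of a rectangle. Let $e_x$ join bottom points $x,x+1$ to each other, top points $x,x+1$ to each other, and all other points vertically. Every non-crossing perfect matching of the $2m$ points is obtained by stacking diagrams $e_x$ and discarding closed loops. There are at most $4^m$ such matchings, so $4^m$ factors suffice.

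### 3.3 Reducing the instance

**Lemma 3.1.** *In polynomial time, every instance can be replaced by an equivalent one with $p$ demands in which the $2p$ terminals are distinct and have degree one in $G$, and every other vertex is balanced with in-degree at most two.*

*Proof.* Attach new terminals by pendant edges $s_i'\to s_i$ and $t_i\to t_i'$. All old vertices become balanced. Replace each vertex of in-degree $d\ge3$ by $d$ trails leading from its in-edges to its out-edges. In each of $d$ rounds, let trails $i$ and $i+1$ share a new vertex, for $i=1,\dots,d-1$ in turn. As in bubble sort, this gadget realises every bijection from in-edges to out-edges. ∎

From now on all instances have this form. In particular, a vertex lies on at most two members of any family of edge-disjoint circuits.

**Definition 3.2 (Transition systems).** A *transition system* $T$ fixes at every balanced vertex a bijection from in-edges to out-edges. Each matched pair is a *visit* of that vertex. Thus $T$ partitions the edges into trails, some of them circuits, which we regard as sequences of visits.

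To *switch* $T$ at a vertex of degree four is to take the other bijection there. To *split off* a vertex along $T$ is to delete it and join its edges as $T$ pairs them. A circuit that loses all its vertices is discarded.

A *solution* is a transition system of $G$ whose trail from $s_i$ ends at $t_i$ for every $i$. An instance is *rigid* if it has exactly one solution and this solution has no circuit.

Every family of edge-disjoint trails extends to a transition system, so the instances with a solution are exactly the yes-instances. A solution remains a solution if we switch it at a vertex that lies on one of its circuits, or that one of its trails visits twice.

**Definition 3.3 (Folios and well-linked sets).** The *folio* of a set $X$ of non-terminal vertices is the set of bijections $\delta^-(X)\to\delta^+(X)$ realised by edge-disjoint trails through $X$. A set $W$ of non-terminal vertices is *well-linked* in a digraph $H$ if
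$$|\delta_H(Y)|\ge\min(|W\cap Y|,\,|W\setminus Y|)\quad\text{for all }Y\subseteq V(H).$$

**Lemma 3.4.** *Let $X$ be a set of non-terminal vertices with $|\delta(X)|\le4w+4$. In fpt-time with parameter $w$, we can compute the folio of $X$ or find a set of size $w$ that is well-linked in $G[X]$.*

*Proof.* The case $|X|=1$ is trivial. Otherwise we split $X$ into two non-empty parts that satisfy the hypothesis, recurse, and combine the two folios by trying all pairs of bijections.

If $|\delta(X)|<4w$, split off any single vertex as one part. Otherwise let $W$ be the set of vertices of $X$ incident with $\delta(X)$, so that $w\le|W|\le4w+4$. Test whether $W$ is well-linked in $G[X]$, using one minimum cut computation for each bipartition of $W$. If it is, return $w$ of its vertices. If not, we obtain a partition $X=X_1\cup X_2$ with fewer than $\min_i|W\cap X_i|$ edges between the parts. Then $|\delta(X_i)|<|\delta(X)|$ for $i=1,2$. The recursion has at most $|X|$ leaves. ∎

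## 4 Routing with Routers

**Definition 4.1 (Routers and webs).** An *$r$-router* consists of $r$ edge-disjoint circuits that pairwise meet. A *$t$-web* consists of edge-disjoint trails $A_1,\dots,A_t,B_1,\dots,B_t$, each with at least one edge, such that every $A_i$ meets every $B_j$.

Webs are easier to find, and they give routers.

**Lemma 4.2.** *For every $r$ there is $t$ such that a $t$-web in $G+D$ yields an $r$-router in $G+D$, in fpt-time.*

*Proof.* Assume $r\ge2$ and put $q=3r^2$. Fix a common vertex $v_{ij}$ of $A_i$ and $B_j$ for all $i,j$. Apply the Erdős–Szekeres theorem repeatedly, first along the $A_i$ and then along the $B_j$, each time keeping the trails with the majority direction. After renumbering we obtain a $q$-web in which each $A_i$ passes $v_{i1},\dots,v_{iq}$ in this order and each $B_j$ passes $v_{1j},\dots,v_{qj}$ in this order.

Let $P_i$ follow $A_i$ up to $v_{ii}$ and then follow $B_i$. It has an edge, since otherwise $v_{ii}$ would lie on $q+1>4$ trails of the web. For $i<j$, the trails $P_i$ and $P_j$ meet at $v_{ji}$.

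Extend the $P_i$ to a transition system of $G+D$. If $r$ of its circuits each contain some $P_i$, they form a router. Otherwise one circuit contains $3r$ of the trails, say $P_1,\dots,P_{3r}$ in this order. Since $P_{3j-2}$ meets $P_{3j}$, the part of the circuit from $P_{3j-2}$ to $P_{3j}$ contains a circuit that includes $P_{3j-1}$. These $r$ circuits form a router. ∎

**Theorem 4.3.** *Given a $(p^2+5p+1)$-router in $G+D$, we can find an irrelevant circuit in polynomial time.*

*Proof.* Discard the at most $p$ circuits that contain demand edges. Consider the sets $X$ of non-terminal vertices that contain all vertices of some remaining circuit. By minimum cut computations, choose one that minimises $k=|\delta^-(X)|$. Then $k\le p$.

Every remaining circuit has a vertex in $X$, so all but at most $k$ of them lie inside $X$. Let $\mathcal R_0$ be the set of those inside $X$. Let $H$ consist of the edges with an end in $X$, where the edges of $\delta(X)$ are left dangling. By the choice of $X$ and Menger's theorem, $H$ has $k$ edge-disjoint trails from $\delta^-(X)$ to any given circuit of $\mathcal R_0$.

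We perform $k$ rounds. In round $j$, take such trails to a circuit of $\mathcal R_{j-1}$, and stop each at its first vertex on any circuit of $\mathcal R_{j-1}$. Choose a set $\mathcal D_j\subseteq\mathcal R_{j-1}$ of at most $k$ circuits covering their last vertices, and put $\mathcal R_j=\mathcal R_{j-1}\setminus\mathcal D_j$. At the end $|\mathcal R_k|\ge3k+1$. Let $H'$ be $H$ without the edges of the circuits in $\mathcal R_k$, and choose distinct $C_1,\dots,C_k\in\mathcal R_k$.

We claim that $H'$ has edge-disjoint trails $P_1,\dots,P_k$ from $\delta^-(X)$ such that $P_i$ ends on $C_i$. If not, Menger's theorem gives a set $Y\subseteq X$ such that the number of edges of $H'$ entering $Y$, plus the number of $i$ with $V(C_i)\not\subseteq Y$, is less than $k$. So some $C_i$ lies inside $Y$. In each round $j$, one of the $k$ trails does not enter $Y$, so some circuit of $\mathcal D_j$ has a vertex outside $Y$. This circuit meets $C_i$ and therefore has an edge entering $Y$. The $k$ rounds give $k$ such edges in $H'$, a contradiction.

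All vertices of $X$ are balanced in $H'$, so the $P_i$ can be continued edge-disjointly in $H'$ to $\delta^+(X)$. Insert $C_i$ into the $i$th trail and call the result $L_i$. Then $L_i$ meets all other circuits of $\mathcal R_k$. Choose $2k+1$ further circuits $A_1,B_1,\dots,A_k,B_k,C$ from $\mathcal R_k$, named so that $L_i$ meets $A_i$ no later than $B_i$.

Given a permutation $\sigma$, route the $i$th trail along $L_i$, then $A_i$, then $B_{\sigma(i)}$, and finally $L_{\sigma(i)}$. These trails are edge-disjoint and avoid the edges of $C$. So every bijection $\delta^-(X)\to\delta^+(X)$ is realised without $C$, and $C$ is irrelevant. ∎

## 5 Finding Routers and Layerings

**Definition 5.1 (Layering).** A *layering* of depth $K$ with $h$ spokes is a partition of the edges of $G+D$ into circuits $R_0,\dots,R_K$, called *layers*, with the following properties.

1. $R_i$ and $R_j$ do not meet if $|i-j|\ge2$, and all demand edges lie in $R_K$.
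2. For $0\le j<K$, the layers $R_j$ and $R_{j+1}$ share distinct vertices $q_{j,1},\dots,q_{j,h}$, called *ports*.
3. For $0<j<K$, the layer $R_j$ contains edge-disjoint circuits $S_{j,1},\dots,S_{j,h},C_j$, where the *spoke* $S_{j,i}$ contains $q_{j-1,i}$ and $q_{j,i}$.

We write $Z_j=R_0\cup\dots\cup R_j$.

This section proves the following.

**Theorem 5.2.** *For all $p,r,K,h$ there is $w$ with the following property. Let $G+D$ be connected, and let $H$ be a circuit in $G+D$ such that the edges outside $H$ form a connected or empty subgraph. Given a set of size $w$ that is well-linked in $H$, we can find in fpt-time*

1. *an $r$-router, or*
2. *a layering of depth $K$ with $h$ spokes in which $Z_{K-1}$ is a proper subgraph of $H$.*

The constructions below use only Euler tours, maximum flows and searches over boundedly many indices, so they run in fpt-time.

### 5.1 Strips

**Definition 5.3 (Strip).** A *strip* of width $k$ and length $N$ along a transition system $T$ consists of $k$ disjoint intervals of visits on the trails of $T$, called *lanes*. Each lane is cut into $N$ non-empty *segments*. They are numbered $1,\dots,N$ in the direction of the trail on an *up* lane, and against it on a *down* lane. The segments numbered $a$ form *block* $a$, and $V_a$ is the set of vertices they visit.

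Two segments *touch* if they visit a common vertex, called a *rung*. We require that the touching graph on the $k$ segments of each block is connected.

The *edges* of a strip or block are those that join two of its consecutive visits on a lane. The *upward orientation* reverses the edges of the down lanes. A block is *cyclic* if its upward orientation has a directed cycle.

Merging consecutive blocks gives a strip again. So does keeping only an interval of blocks, which we call a *substrip*. We think of block $1$ as the bottom, so that each segment has a lower and an upper end.

**Lemma 5.4.** *Consider a strip of width $k$.*

1. *If $b\ge a+k$, there is an upward walk from every vertex of $V_a$ to every vertex of $V_b$.*
2. *In a cyclic block, $T$ can be switched at a non-empty set of rungs so that $k$ trails still cross the block, each joining a lower end to an upper end.*

*Proof.* (1) We can reach one whole segment of block $a+1$. Since blocks are connected, each further block adds at least one lane until all are reached.

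(2) Colour the two edge-ends of each visit in the block red on up segments and blue on down segments. Now exchange red and blue on the edges of an upward cycle. At each vertex of the cycle there are two possibilities. Either one in-edge and one out-edge of the same colour change colour, or a red and a blue edge pointing the same way exchange colours. So each colour stays balanced at each vertex, and we can choose visits that preserve colour.

The colours at the ends of the segments are unchanged. A trail entering at a red lower end must therefore leave at a red upper end, and a trail entering at a blue upper end must leave at a blue lower end. Some rung has been switched, because some segment is no longer of one colour. ∎

The proof of (2) does not use that the block is connected.

### 5.2 Finding a wide strip

A strip of length $N$ is *flat* if $V_a\cap V_b=\emptyset$ whenever $|a-b|\ge2$, and every vertex of $V_2\cup\dots\cup V_{N-1}$ has all its visits in the strip. It is *$\theta$-thin* if some set of fewer than $\theta$ edges separates $V_1$ from $V_N$ in the strip, ignoring directions. Substrips of flat strips are flat.

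**Lemma 5.5.** *For all $p,K,N,\theta,M$ there is $w$ with the following property. Let $H\subseteq G+D$ have a well-linked set $W$ of size $w$ and a transition system $T$ with at most $p$ trails, circuits included. Then along $T$ there is*

1. *a strip of width $K$ and length $N$, or*
2. *a flat strip of width less than $K$ and length $M$ that has no two disjoint $\theta$-thin substrips.*

*Proof.* Cut each circuit of $T$ open at some edge. Call a strip *rich* if each $V_a$ contains at least $2\theta$ vertices of $W$. Choose $N_1\gg N_2\gg\dots\gg N_K=N$. If $w$ is large, one trail gives a rich strip of width $1$ and length $N_1$.

Suppose we have a rich strip of width $k<K$ and length $N_k$. Regard all visits outside the strip as block $0$. For $1\le c<N_k$, let $E_c$ be the set of pairs $(a,b)$ with $0\le a\le c<b$ such that some vertex is visited by both block $a$ and block $b$. Put $s=(k+p)N_{k+1}^2$.

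Suppose first that $|E_c|\ge(s+1)^2$ for some $c$. Then the pairs in $E_c$ have $s$ different entries $b$, or $s$ different non-zero entries $a$. So one of the two substrips on either side of $c$ has $s$ blocks that each visit a vertex whose other visit lies outside that substrip. The outside visits form at most $k+p$ intervals. By the Erdős–Szekeres theorem, $N_{k+1}$ of these other visits lie in one interval, in the order of their blocks or in the reverse order. Add this interval to the substrip as a new lane, and merge blocks so that each contains one of the chosen rungs. The result is a rich strip of width $k+1$ and length $N_{k+1}$. If this case always occurs, we reach outcome (1).

Now suppose that every $E_c$ has size less than $(s+1)^2$. The sunflower lemma gives $c_0<\dots<c_M$ such that a pair lying in two of the sets $E_{c_i}$ lies in all of them. Such a pair has $a\le c_0$ and $b>c_M$. Merge blocks $c_{i-1}+1,\dots,c_i$ into a new block $i$, for $i=1,\dots,M$, and drop the rest. A vertex violating flatness would give a pair that lies in two of the sets and has an entry between $c_0+1$ and $c_M$. So the new strip is flat, and it is rich.

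Finally, suppose that its blocks $a,\dots,b$ and $c,\dots,d$, with $b<c$, form two $\theta$-thin substrips. By flatness, every undirected path in $H$ from $V_b$ to $V_a$ runs through one of the two substrips from end to end. So fewer than $2\theta$ edges separate $V_b$ from $V_a$ in $H$. Both sets contain $2\theta$ vertices of $W$, which contradicts well-linkedness. ∎

If we are free to change the transition system, the second outcome gives a wide strip too.

**Lemma 5.6.** *For all $K,N$ there is $w$ such that every circuit $H\subseteq G+D$ with a well-linked set of size $w$ has a strip of width $K$ and length $N$ along some transition system.*

*Proof.* Assume $K\ge3$. Apply Lemma 5.5 to an Euler tour $T$ of $H$, with $\theta=2K^2+K$. We may assume that we obtain a flat strip of width $k<K$ and large length $M$ that is not $\theta$-thin.

Consider trails in the strip with no inner vertex in $V_1\cup V_M$. Call such a trail *ascending* if it leads from $V_1$ to $V_M$, and *descending* if it leads from $V_M$ to $V_1$. Every cut of the strip between $V_1$ and $V_M$ has at least $\theta$ edges, and the numbers of its edges in the two directions differ by at most $k$. By Menger's theorem, there are $K^2$ edge-disjoint ascending trails.

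Let $U$ be an inclusion-minimal set of vertices outside $V_1\cup V_M$ such that switching $T$ at $U$ gives a system $T'$ with at least $K^2$ ascending trails. We can find $U$ by splitting off vertices along $T$ for as long as a flow of value $K^2$ survives.

The system $T$ has at most $k$ ascending trails, and one switch changes their number by at most one. So $T'$ has exactly $K^2$ ascending trails, and hence at most $K^2+k$ descending ones. These are our new lanes. Undoing the switch at any vertex of $U$ reduces the number of ascending trails. This is possible only if the vertex lies on one ascending and one descending trail.

Split off all vertices outside $U\cup V_1\cup V_M$, and view the new lanes as a single block, with the ascending ones as up segments. If this block were cyclic, Lemma 5.4(2) would let us undo some of the switches and keep $K^2$ ascending trails. So it is not cyclic. Thus $U$ has a linear order that increases along ascending lanes and decreases along descending lanes.

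Return to $H$, and let $c$ be even with $3\le c\le M-2$. By flatness, every ascending trail uses an edge incident with a visit of $T$ in block $c$. So some segment of that block, extended by one edge at each end, is a trail $Q_c$ that shares edges with at least $K^2/k>K$ new lanes. The trails $Q_c$ are edge-disjoint.

Let $U_c$ be the set of inner vertices of $Q_c$ that belong to $U$. The trail $Q_c$ changes from one trail of $T'$ to another only at these vertices. Hence the rungs in $U_c$ connect some $K$ of the new lanes. Moreover, vertices of $U_c$ that are consecutive along $Q_c$ are joined by a part of $Q_c$ that lies on a single new lane.

Let $I_c$ be the interval spanned by $U_c$ in the order on $U$. Each new lane crosses each gap of this order once, so each gap lies in at most $2K^2+k$ of the intervals $I_c$. Since $M$ is large, there are $N$ pairwise disjoint intervals $I_c$ whose sets $U_c$ connect the same $K$ lanes. Cutting these lanes between the intervals gives the required strip along $T'$. ∎

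### 5.3 From strips to grids

A strip with lanes $S_1,\dots,S_m$ is *alternating* if, for each $x<m$, the lanes $S_x$ and $S_{x+1}$ touch in every block and exactly one of them is an up lane.

**Lemma 5.7.** *For all $t,m,N$ there are $K,N'$ such that every strip of width $K$ and length $N'$ contains a $t$-web, or an alternating strip of width $m$ and length $N$ along the same transition system.*

*Proof.* Assume $t\ge2$. Many blocks have the same touching graph $\Lambda$. By merging blocks, we may assume that lanes adjacent in $\Lambda$ touch in every block. Since $\Lambda$ is connected and $K$ is large, it has a vertex of degree at least $t$ or a path $S_1,\dots,S_{tm}$.

In the first case, $t$ segments of that lane and $t$ of its neighbours form a web. In the second case, divide the path into $t$ groups of $m$ lanes. If some group alternates, we are done. Otherwise there are $t$ disjoint pairs $S_x,S_{x+1}$ of lanes with the same direction.

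Choose $t$ intervals of $2tm+1$ blocks, with a spare block between any two. In the middle of the $i$th interval, start a trail $A_i$ at a rung of $S_1$ and $S_2$. Let it follow $S_2$ to a rung with $S_3$ in the neighbouring block, then follow $S_3$ in the same way, and so on across all the lanes.

Fix one of the $t$ pairs $S_x,S_{x+1}$. Each $A_i$ passes a rung $v_i$ of this pair. It uses $S_x$ only before $v_i$, and $S_{x+1}$ only after $v_i$. Let $B$ run along the pair, arriving at each $v_i$ on $S_{x+1}$, leaving on $S_x$, and returning to $S_{x+1}$ in the next spare block. Then $B$ meets every $A_i$ and shares no edge with it. The $A_i$ and these $t$ trails $B$ form a web. ∎

A *grid* is a rectangular array of edge-disjoint circuits, called *cells*, in which horizontally or vertically adjacent cells meet. Distances between cells are measured in the maximum norm.

An alternating strip gives a grid. Fix a rung for each pair of consecutive lanes in each block. Let cell $(x,y)$ consist of the parts of $S_{2y-1}$ and $S_{2y}$ between their rungs in blocks $2x-1$ and $2x+1$. It meets cell $(x+1,y)$ in block $2x+1$, and cell $(x,y+1)$ in block $2x$.

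**Lemma 5.8.** *Let $t\ge2$. Consider $t^2$ cells in one row of a grid, at distance at least $2t$ from each other and at least $t$ from the border. Let $\Omega$ be a trail that meets all of them. Suppose that $\Omega$ shares no edge with any cell below this row, or with any cell at distance less than $t$ from one of the given cells. Then there is a $t$-web.*

*Proof.* Cut $\Omega$ into trails $A_1,\dots,A_t$, and divide the given cells into $t$ groups of $t$ so that $A_i$ meets all cells of the $i$th group. Label the cells of each group $1,\dots,t$.

We construct disjoint connected sets of cells $B_1,\dots,B_t$. The set $B_j$ runs along the $j$th row below the given row. At a cell with label $j$, the sets $B_1,\dots,B_j$ make nested upward detours so that $B_j$ reaches this cell. In and above the given row, these detours stay within distance $j-1<t$ of the cell.

The union of the cells in $B_j$ is a circuit that meets every $A_i$ and shares no edge with $\Omega$. So we have a $t$-web. ∎

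### 5.4 From grids to layerings

*Proof of Theorem 5.2.* Take $t\ge2$ from Lemma 4.2, so that it suffices to find a $t$-web or a layering. By Lemmas 5.6 and 5.7, we may assume that $H$ contains a large grid.

The edges of $G+D$ that lie in no cell form an Eulerian subgraph. Call its components *bridges*. Each bridge is a circuit and meets some cell. Two cells form a *jump* if they are at distance at least $t$ and meet each other or a common bridge.

Put $d=\max(t,h)+1$. A *zone* consists of the cells at distance less than $Kd$ from a centre cell. Place many zones along the middle row, at distance at least $2t$ from each other and from the border.

*Case 1: all but at most $p+1$ zones contain an end of a jump.* For each such zone choose a jump $(c,c')$ with $c$ in the zone. Keep many of these jumps whose cells $c$ lie in the same row.

Each $c'$ is at distance less than $t$ from at most one of the cells $c$. So we can keep a third of the jumps such that every $c'$ is at distance at least $t$ from every $c$. After reflecting the grid if necessary, we can keep $t^2$ of them with $c'$ not below the row of the cells $c$.

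Let $\Omega$ be the union of the top row, the columns of cells leading from each $c'$ to the top row, and the bridges used by these jumps. This is a circuit to which Lemma 5.8 applies, so there is a $t$-web.

*Case 2: there are $p+2$ zones containing no end of a jump.* No bridge meets two of these zones, and the edges outside $H$ all lie in one bridge. So one of the zones, together with the bridges that meet it, contains no demand edge and lies in $H$. Give its centre the coordinates $(0,0)$.

A cell at distance $e$ from the centre gets level $\min(\lfloor e/d\rfloor,K)$. A bridge gets the least level of a cell that it meets. Let $R_j$ be the union of the cells and bridges of level $j$. It is connected, and hence a circuit.

Suppose two cells of different levels meet each other or a common bridge. One of them lies in the zone, so their distance is less than $t<d$, and their levels differ by one. Thus only consecutive layers meet.

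For $1\le i\le h$, let $q_{j,i}$ be a common vertex of the cells $(i,(j+1)d-1)$ and $(i,(j+1)d)$. Let $S_{j,i}$ be the union of the cells $(i,y)$ with $jd\le y<(j+1)d$, and let $C_j$ be the cell $(0,jd)$. This is a layering. The region $Z_{K-1}$ lies in $H$ and omits the cells outside the zone. ∎

## 6 The Structure of Rigid Instances

**Theorem 6.1.** *For every $p$ there is $h$ such that no rigid instance with $p$ demands has a well-linked set of size $h$.*

Throughout this section, $G+D$ is rigid and $L$ is its solution. Thus no trail of $L$ visits a vertex twice. No circuit is irrelevant, since otherwise some solution would have a circuit. By Lemma 4.2 and Theorem 4.3, there is therefore $t=t(p)\ge2$ such that $G$ has no $t$-web.

### 6.1 Strips in rigid instances

**Lemma 6.2.** *A strip of width $k$ along $L$ has fewer than $k!$ cyclic blocks.*

*Proof.* By Lemma 5.4(2), each cyclic block can be switched so as to join lower ends to upper ends according to some permutation of the lanes. Suppose there are $k!$ such blocks. Then two of the $k!+1$ partial products of their permutations agree, so a non-empty run of consecutive cyclic blocks has the identity as its product. Switching in exactly these blocks gives a second solution. ∎

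**Lemma 6.3.** *For all $p,m,N$ there is $h$ such that, if $G$ has a well-linked set of size $h$, then there is an alternating strip of width $m$ and length $N$ along $L$.*

*Proof.* Since there is no $t$-web, by Lemma 5.7 it suffices to find a long strip of some prescribed width $K$. Apply Lemma 5.5 with $\theta=K$ and $M=K(K!+1)$, and suppose that outcome (2) occurs, with width $k<K$.

Divide the strip into $K!+1$ substrips of length $K$. At most one of them is $K$-thin. By Lemma 6.2, fewer than $K!$ of them are cyclic when viewed as single blocks. Choose one that is neither.

Let $X$ be the set of vertices from which an upward walk in this substrip leads to its first block. The visits of each lane to $X$ form a lower part of the lane, so at most $k$ edges of the substrip have exactly one end in $X$. The substrip is not $K$-thin, so $X$ contains a vertex of its last block. Lemma 5.4(1) now gives a closed upward walk, a contradiction. ∎

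### 6.2 Most neighbouring lanes stay neighbours

We need a standard consequence of Ramsey's theorem.

**Lemma 6.4.** *For all $s,N$, every sufficiently large family of pairwise disjoint $s$-tuples of points on a line contains tuples $z^1,\dots,z^N$ of the same order type with the following property. The coordinates can be partitioned into classes so that the points of different classes lie in disjoint intervals. Within each class, all points of $z^1$ come first, then those of $z^2$, and so on, or they come in the reverse order of tuples.*

*Proof.* Assume $N\ge3$. By Ramsey's theorem, choose $z^0,\dots,z^{N+1}$ so that all pairs $(z^a,z^b)$ with $a<b$ have the same order type. Each coordinate is then monotone. Write $i\sim j$ if the order of $z^a_i$ and $z^b_j$ for $a<b$ differs from their order for $a>b$.

If $i\sim j$, the two coordinates are monotone in the same direction, and their points appear tuple by tuple. If $i\sim j\sim l$, then $z^{a+1}_j$ lies between $z^a_i$ and $z^{a+2}_l$, and also between $z^a_l$ and $z^{a+2}_i$. So $i\sim l$, and $\sim$ is an equivalence relation.

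If $i\not\sim j$, say $z^a_i<z^b_j$ for all $a\ne b$. For $1\le a\le N$ this also holds when $a=b$, because $z^a_i$ lies between $z^{a-1}_i$ and $z^{a+1}_i$. So the classes of $\sim$ are as required for $z^1,\dots,z^N$. ∎

Consider an alternating strip along $L$, and identify its lanes with $1,\dots,m$. Lanes $x$ and $x+1$ are *adjacent*. Since they touch, they lie on different trails of $L$. Let $x^+$ and $x^-$ be the next and the previous lane on the trail containing $x$, if these exist. An ordered pair $(x,y)$ of adjacent lanes is *regular* if $x^+$ and $y^-$ exist and are adjacent.

**Lemma 6.5.** *There are $b$ and $N_0$, depending only on $p$, such that every alternating strip along $L$ of length at least $N_0$ has at most $b$ irregular pairs.*

*Proof.* Put $s=2t+1$, $\rho=2s+1$ and $N_0=2\rho+2$. The *window* around a lane $x$ consists of the lanes $x-\rho,\dots,x+\rho$. To an irregular pair $(x,y)$ we assign the tuple of all lanes in the windows around $x$, $x^+$ and $y^-$. These three windows exist for all but boundedly many pairs, and each lane belongs to boundedly many tuples.

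Suppose there are very many irregular pairs. Then we can choose many pairwise disjoint tuples such that $y-x$ is constant and each coordinate stays on one trail of $L$. Write the trails of $L$ one after another on a line, regard the lanes as points, and apply Lemma 6.4.

The lane $x^+$ immediately follows $x$, so it lies in the class of $x$. Similarly, $y^-$ lies in the class of $y$. We thus obtain a long *new* strip of bounded width along $L$. It has one lane for each class and one block for each tuple. We call the old lanes in a tuple its *pieces*. Each configuration excluded below would make every new block cyclic, contrary to Lemma 6.2.

**Claim 1.** *Adjacent pieces lie on new lanes of opposite directions.*

Two adjacent pieces contain a circuit between two of their rungs. If their new lanes had the same direction, this circuit would give a closed upward walk.

**Claim 2.** *The pieces in one window lie on different new lanes.*

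By Claim 1, the new upward orientation agrees on the whole window either with the old upward orientation or with its reverse. Suppose that a piece $u$ lies below a piece $u'$ of the same window on one new lane. Follow this lane from the top of $u$ to the bottom of $u'$. By Lemma 5.4(1), applied to the window, we can return from there to the top of $u$ by an upward walk. This gives a closed upward walk.

Let $\Lambda$ be the graph on the new lanes in which two lanes are joined if they contain adjacent pieces. By Claim 2, every window gives a path in $\Lambda$. Let $P$ and $Q$ be the new lanes containing $x$ and $y$.

**Claim 3.** *One of $P,Q$ has degree at least three in $\Lambda$.*

Suppose not. By Claim 2, the two neighbours of $x^+$ then lie on the same two new lanes as the two neighbours of $x$. So $x^+$ has a neighbour $y'$ on $Q$. Likewise, $y^-$ has a neighbour $x'$ on $P$. Claim 2, applied to the window around $x$, gives $y'\ne y$ and $x'\ne x$.

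Reversing the numbering of the new blocks if necessary, assume that $P$ is an up lane, so that $Q$ is a down lane. Order the pieces on each of them upwards. Then $x<x^+$ are consecutive on $P$, and $y<y^-$ are consecutive on $Q$.

Two touching pairs of pieces cannot occur in opposite orders on $P$ and $Q$, since that gives a closed upward walk. Comparing $(x^+,y')$ and $(x',y^-)$ with $(x,y)$, we obtain $y^-\le y'$ and $x^+\le x'$. Comparing these two pairs with each other, we see that the inequalities cannot both be strict. So $x^+$ and $y^-$ are adjacent, contrary to the irregularity of $(x,y)$. This proves Claim 3.

Thus $\Lambda$ has a path $v_{-2s},\dots,v_{2s}$ whose middle vertex $v_0$ has a third neighbour $u$. If $u$ is not among $v_{-s},\dots,v_s$, take this subpath and put $\Omega=u$. Otherwise, by symmetry, $u=v_j$ with $2\le j\le s$. Then take the path $v_{-s},\dots,v_0,v_j,\dots,v_{j+s-1}$ and put $\Omega=v_1$.

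By Claim 1, the chosen path is an alternating strip. The lane $\Omega$ does not belong to it and touches its middle lane in every block. Lemma 5.8 applies to the grid of this strip and gives a $t$-web, a contradiction. ∎

### 6.3 Finding a second solution

The ends of the lanes now fall into boundedly many parallel bundles. We use Dickson's lemma to find one system of bundles inside another.

*Proof of Theorem 6.1.* Consider a long alternating strip along $L$, and let $\Sigma_m$ be the strip formed by its first $m$ lanes. List the $2m$ ends of these lanes in their order around a rectangle: the lower ends from left to right, then the upper ends from right to left.

Outside $\Sigma_m$, the solution $L$ joins each end to a terminal or to another end. Label the ends of the first kind by their terminals, and let $O_m$ be the resulting matching on the others. It joins the exit of a lane $x$ to the entry of $x^+$.

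Two consecutive ends on the same side of the rectangle are the exit of $x$ and the entry of $y$, for an ordered pair $(x,y)$ of adjacent lanes. Cut the list between them if this pair is irregular, and also cut it between the two sides. By Lemma 6.5, this gives at most $b+2$ intervals, which we call *runs*. Each labelled end is a run by itself.

If $(x,y)$ is regular, then $O_m$ maps the corresponding two ends to two consecutive ends. These correspond to the pair $(y^-,x^+)$, which is again regular. So $O_m$ maps each unlabelled run monotonically onto a run. No run is mapped onto itself. Otherwise two consecutive ends would be matched, and two adjacent lanes would lie on the same trail.

The *shape* of $\Sigma_m$ records the number of runs and, for each run in order,

- the parity of its length, and
- its terminal, or else its partner run and whether $O_m$ preserves or reverses its order.

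The number of possible shapes is bounded in terms of $p$. Let $v_m$ be the vector of run lengths. Its entries are at most $2m$.

Consider finite sequences of shapes and vectors in which the $m$th vector has entries at most $2m$. Call such a sequence *bad* if no two terms $m<m'$ have equal shapes and $v_m\le v_{m'}$. The bad sequences form a finitely branching tree, which has no infinite branch by Dickson's lemma. So the tree is finite, and its height can be computed by exhaustive search. (See [18] for bounds.) Let $m_0$ exceed this height.

Take $h$ from Lemma 6.3 for width $m_0$ and length $\max(N_0,4^{m_0})$, and suppose that $G$ has a well-linked set of size $h$. We obtain $m<m'\le m_0$ such that $\Sigma_m$ and $\Sigma_{m'}$ have the same shape and $v_m\le v_{m'}$.

For each pair of partner runs of $\Sigma_{m'}$, keep an initial part of one run, as long as the corresponding run of $\Sigma_m$, and keep its image under $O_{m'}$. Also keep all labelled ends. The kept ends, with their order, labels and outside matching, form a copy of the ends of $\Sigma_m$. Match them as the lanes of $\Sigma_m$ match their own ends.

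In each run, the remaining ends form an interval of even length. Match them in consecutive pairs. Altogether this is a non-crossing perfect matching $\mu$ of the ends of $\Sigma_{m'}$. Together with $O_{m'}$, it joins the same terminals as $L$ does. The remaining ends are joined into closed loops, and there is at least one such loop because $m<m'$.

Switching $L$ at a rung of lanes $x$ and $x+1$ joins their lower parts to each other and their upper parts to each other, since the two lanes have opposite directions. So it realises the diagram $e_x$. Write $\mu$ as a product of at most $4^{m_0}$ such diagrams, and realise the $a$th factor in block $a$. The result is a solution with a circuit, which contradicts rigidity. ∎

## 7 The Irrelevant Circuit Theorem

Fix a layering of depth $K$ with $h$ spokes. For $j<K$ and $k\le h$, let $F_k(j)$ be the set of permutations $\sigma$ of $\{1,\dots,k\}$ such that $Z_j$ has edge-disjoint trails from $q_{j,i}$ to $q_{j,\sigma(i)}$ for $i=1,\dots,k$. Trails without edges are allowed.

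Each spoke $S_{j,i}$ splits into two trails joining its two ports in opposite directions. Hence
$$F_k(j-1)\subseteq F_k(j),$$
and the members of $F_k(j-1)$ are realised in $Z_j$ without the edges of $C_j$.

**Theorem 7.1 (Irrelevant Circuit Theorem).** *Let $h$ be as in Theorem 6.1, and let $b=a+4h+3<K$. If $F_k(a)=F_k(b)$ for all $k\le h$, then $C_{a+1}$ is irrelevant.*

*Proof.* Suppose that the instance has a solution. Let $T_0$ be a transition system of $G$ that has $R_0,\dots,R_{K-1}$ among its circuits. Choose a solution $T$ that differs from $T_0$ at as few vertices as possible.

Let $G^*$ arise from $G$ by splitting off all vertices at which $T$ and $T_0$ agree. Any other solution of $G^*$ would be closer to $T_0$, so $T$ is its only solution. It has no circuit in $G^*$, since switching at a vertex of a circuit would give another solution. So $G^*$ is rigid.

Among the $4h+2$ layers $R_{a+2},\dots,R_b$, call the first $h$ the *inner margin* and the last $h$ the *outer margin*. Skip one layer next to each margin, and call the remaining $2h$ layers the *middle*.

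Let $G'$ arise from $G$ by splitting off only those vertices of agreement that lie on middle layers. Then $T$ is a solution of $G'$. The margins and $Z_{a+1}$ are unchanged, and the middle layers are the same in $G'$ as in $G^*$. Each middle layer is still a circuit, or has vanished. Let $A$ be the Eulerian subgraph of $G'$ formed by the layers $R_{a+2},\dots,R_b$.

Let $k$ be the largest number of edge-disjoint trails in $A$ from $V(Z_{a+1})$ to $V(R_{b+1})$. Each such trail uses an edge of every layer of $A$.

**Claim 1.** *$k<h$.*

Otherwise $G^*$ contains $h$ edge-disjoint trails that each meet all middle layers. Let $u_i$ be a common vertex of the $i$th trail and the $2i$th middle layer. These $h$ vertices are distinct.

Suppose that a vertex set $Y$ of $G^*$ contains more than $|\delta(Y)|$ of them and also omits more than $|\delta(Y)|$ of them. Then for some $u_i\in Y$, the $i$th trail has no edge in $\delta(Y)$ and so lies inside $Y$. Similarly, for some $u_j\notin Y$, the $2j$th middle layer lies outside $Y$. This is impossible, since the two meet. So the $u_i$ form a well-linked set, contrary to Theorem 6.1. This proves Claim 1.

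By Menger's theorem, $G'$ has a vertex set $X$ with $|\delta^-(X)|=|\delta^+(X)|=k$ that contains $V(Z_{a+1})$ and no vertex of $R_{b+1},\dots,R_K$. If $k=0$, no trail between terminals enters $X$, and we are done. Otherwise, call $q_{b,1},\dots,q_{b,k}$ the *outer ports* and $q_{a+1,1},\dots,q_{a+1,k}$ the *inner ports*.

**Claim 2.** *$A$ has $k$ edge-disjoint trails from distinct outer ports to distinct inner ports.*

If not, Menger's theorem gives a set $Y\subseteq V(A)$ such that the numbers of outer ports outside $Y$, inner ports inside $Y$, and edges of $A$ leaving $Y$ add up to less than $k$.

For $i\le k$, the $i$th spokes of the outer margin together form a circuit through $q_{b,i}$. These $k$ circuits are edge-disjoint, so one of them lies inside $Y$. One of the $h>k$ layers of the outer margin has no edge leaving $Y$. It meets that circuit, so it lies inside $Y$ too. In the same way, some layer of the inner margin lies outside $Y$.

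Each of the $k$ trails in the definition of $k$ passes from the second of these layers to the first. So at least $k$ edges of $A$ enter $Y$, and as many leave it. This contradiction proves Claim 2.

Since $A$ is Eulerian, its remaining edges contain $k$ edge-disjoint trails from distinct inner ports back to distinct outer ports. All $2k$ trails cross $\delta(X)$, which has exactly $2k$ edges, so each crosses it exactly once. We use their inner and outer parts to count the folio of $X$ in $G'$.

The parts inside $X$ link $\delta^-(X)$ to the inner ports, and the inner ports to $\delta^+(X)$. Every member of $F_k(a)$ is realised between the inner ports in $Z_{a+1}$ without the edges of $C_{a+1}$. So at least $|F_k(a)|$ members of the folio of $X$ can be realised without these edges.

The parts outside $X$ link the outer ports to $\delta^-(X)$, and $\delta^+(X)$ to the outer ports. All edges with an end in $X$ come from $Z_b$. So distinct members of the folio give distinct members of $F_k(b)$, and the folio has at most $|F_k(b)|$ members.

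Since $F_k(a)=F_k(b)$, every member of the folio can be realised without the edges of $C_{a+1}$. In particular, this holds for the bijection induced by $T$. Rerouting $T$ inside $X$ links the terminals in $G'$, and hence in $G$, without using $C_{a+1}$. ∎

This completes the proof of Theorem 1.2.

## 8 Conclusion

The proof uses the Eulerian condition mainly in two ways: cuts are balanced, and the edges left over by a routing can be routed in turn. These facts allow flows and counting to take the place of structure theory.

The weakest quantitative step is the use of Dickson's lemma in Section 6.3. For undirected graphs, the corresponding linkage function is now known to be at most $2^{\mathrm{poly}(p)}$ [2]. We do not know whether a short argument gives such a bound in Theorem 6.1.
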